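\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cin}{\chi_{\mathrm{in}}}
\newcommand{\cout}{\chi_{\mathrm{out}}}
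\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Shadows of the Schr\"odinger kernel]{Shadows of the Schr\"odinger kernel\\ with a convex quartic potential in the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yajima proved in 1996 that, on the line, the Schr\"odinger kernel of a regular convex potential of superquadratic growth is nowhere $C^1$. The same is conjectured in higher dimension. We show that this fails in every dimension $d\ge2$, even for potentials that are strictly convex, satisfy symbol estimates to all orders and are asymptotic to $|x|^4/4$. We also locate the threshold. If the quartic oscillator is perturbed by a symbol of order $2$, the kernel is nowhere square integrable. An explicit perturbation, of order $2+\delta$ for every $\delta>0$, makes it $C^\infty$ on an open set. The proofs use semiclassical analysis over a number of periods growing like a power of the energy. The shadow is created near the turning points of the classical motion, where the perturbation exerts a torque on the returning rays.
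\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Let $V$ be a smooth real function on $\R^d$, bounded from below. The operator $H=-\frac12\Delta+V$ is essentially self-adjoint on $C_c^\infty(\R^d)$, and $u(t)=e^{-itH}u_0$ solves
\[
i\partial_tu=Hu,\qquad u_{|t=0}=u_0 .
\]
This article is about the local regularity, in all its variables, of the distribution kernel $E(t,x,y)$ of $e^{-itH}$.

The answer depends on whether fast classical particles come back. If the derivatives of $V$ of order at least two are bounded, Fujiwara~\cite{Fuj} showed that $E$ is smooth for small $t\neq0$. For the harmonic oscillator, singularities recur at multiples of the half period. They survive weak perturbations~\cite{Zel,KRY} and can be dispersed by stronger ones~\cite{Doi}. Yajima~\cite{Yaj} proved that $E$ is smooth for all $t\ne0$ when $V$ is subquadratic. In the same paper he proved that, for $d=1$ and superquadratic $V$, it is \emph{nowhere} $C^1$. In that case the period of the motion tends to zero at high energy, so that every point is revisited at about every time.

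The extension of the last result to $d\ge2$ is known as Yajima's conjecture; see~\cite{KNT}. It is often quoted with a growth condition only. However, the theorem of~\cite{Yaj} also uses convexity and bounds on derivatives, and the substance of the question lies in potentials of this regular type. We therefore state it under very restrictive hypotheses, so that a counterexample applies to the other formulations as well. Write $\jap{x}=(1+|x|^2)^{1/2}$, and let $S^\mu$ be the space of smooth real functions with $|\partial^\alpha W|\le C_\alpha\jap{x}^{\mu-|\alpha|}$ for all $\alpha$.

\begin{assumption}[Regular superquadratic potential]\label{ass}
There exist $m>2$ and $c>0$ such that $V\in S^m$ and, for large $|x|$,
\[
V(x)\ge c|x|^m,\qquad x\cdot\nabla V(x)\ge(2+c)V(x),\qquad \nabla^2V(x)\ge c|x|^{m-2}\,\mathrm{Id}.
\]
\end{assumption}

\begin{conjecture}[Yajima's conjecture for regular potentials]\label{conj}
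Under Assumption~\ref{ass}, there is no non-empty open subset of $\R\times\R^d\times\R^d$ on which $E$ is of class $C^1$.
\end{conjecture}

The closest earlier work is that of Kato, Nakahashi and Tadano~\cite{KNT}. For spherically symmetric potentials, they separate variables and apply Yajima's argument to the radial operators. They conclude that $E$ is not $C^1$, and leave open whether this happens near every point. For elliptic potentials in $S^m$ without symmetry, local smoothing estimates are due to Yajima--Zhang~\cite{YZ} and Robbiano--Zuily~\cite{RZ}. Phase space singularities of anharmonic oscillators are studied in~\cite{CRW}. These works do not decide Conjecture~\ref{conj}.

\subsection{Main results}

From now on $d\ge2$ and
\begin{equation}\label{eq:V}
V(x)=\tfrac14|x|^4+W(x).
\end{equation}
Assumption~\ref{ass} holds with $m=4$ as soon as $W\in S^\mu$ for some $\mu<4$. Our first result confirms the conjecture, in a stronger form and without any symmetry, for perturbations of order two.

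\begin{theorem}[No shadow up to order two]\label{thm:pos}
If $W\in S^2$, there is no non-empty open set on which $E$ is square integrable.
\end{theorem}

Next write $x=(x_1,x')\in\R\times\R^{d-1}$, fix $\Gamma\ge0$, and consider
\begin{equation}\label{eq:W}
W(x)=\Gamma|x|^2+\jap{x}\Big(|x'|^2+\frac{\jap{x}^2}{\Lambda(x)^2}\Big)^{1/2},\qquad \Lambda(x)=\big(1+\log\jap{x}\big)^4 .
\end{equation}
The second term equals $\jap{x}^2\Lambda^{-1}\jap{\Lambda x'/\jap{x}}$, so the chain rule gives
\begin{equation}\label{eq:Wsymb}
|\partial^\alpha W(x)|\le C_\alpha\jap{x}^{2-|\alpha|}\Lambda(x)^{(|\alpha|-1)_+}.
\end{equation}
Thus $W\in S^{2+\delta}$ for every $\delta>0$. For large $\Gamma$, the potential $V$ is strictly convex on the whole of $\R^d$. The following is our main theorem.

\begin{theorem}[Existence of a shadow]\label{thm:main}
Let $V$ be given by~\eqref{eq:V} and~\eqref{eq:W}. There exists $\eta>0$ such that $E$ is of class $C^\infty$ on the open set
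\[
\mathcal O=\Big\{(t,x,y):\ 0<|t|<\eta,\quad |y|<\eta|t|,\quad |x'|<|t|,\quad |x_1|>\frac1{\eta|t|}\Big\}.
\]
\end{theorem}

\begin{corollary}[Sharp threshold]
Conjecture~\ref{conj} is false in every dimension $d\ge2$. For $\mu<4$, it holds for all potentials~\eqref{eq:V} with $W\in S^\mu$ if and only if $\mu\le2$.
\end{corollary}

\begin{remark}
The potential of Theorem~\ref{thm:main} has no oscillation or other irregularity: each of its derivatives is that of $\frac14|x|^4$, up to a symbol of lower order. Its restriction to any line falls under Yajima's theorem, so the shadow is a multidimensional effect. We do not claim smoothness outside $\mathcal O$, and we do not know whether there are such examples for $m\neq4$.
\end{remark}

\subsection{Classical dynamics and typical scales}

This subsection is informal and is not used in the proofs.

A related picture appears in Prouff's work~\cite{Pro} on damped waves with a confining potential. There, the high-energy dynamics is split into a \emph{kinetic regime}, where rays are straight lines, and a \emph{potential regime}, near the turning points. The second regime produces an obstruction that cannot be seen in the first, and it is found by identifying the critical space and time scales. That work assumes strictly sub-quartic growth. We describe the rays in the same terms, at the borderline quartic growth. No result of~\cite{Pro} is needed.

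\subsubsection{The two regimes}
At energy $\eps^{-4}$, the turning points are at distance about $\eps^{-1}$, the speed near the origin is about $\eps^{-2}$, and the period is about $\eps$. In a bounded region a ray is a straight line $b+\R\omega$, with direction $\omega\in\mathbf S^{d-1}$ and impact vector $b\perp\omega$. The perturbation $W$ is invisible there. Near the turning points, a perturbation of order two exerts a torque of size $\eps^{-2}$. This is also the angular momentum of a ray with $|b|\sim1$. The anharmonicity, in turn, makes $\omega$ precess at a rate proportional to $|b|$, with a coefficient of order one precisely because $V$ is quartic. Averaging over a period gives
\begin{equation}\label{eq:slow}
\dot\omega=a\,b,\qquad D_tb=\nabla w(\omega),
\end{equation}
where $a>0$, $D_t$ is the covariant derivative on the sphere, and $w$ is an average of $\eps^2W$ along the diameter $\R\omega$.

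\subsubsection{The shadow}
For any $t>0$, $x$ and $y$, some solution of~\eqref{eq:slow} joins a line through $y$ to a line through $x$ in time $t$. For $W\in S^2$ this solution carries a singularity, which gives Theorem~\ref{thm:pos}.

For~\eqref{eq:W}, the function $w$ behaves like $|\omega'|$, with a slightly rounded corner. The direction of the $x_1$-axis then repels, with Lyapunov exponent of order $|\log\eps|^2$. When $(t,x,y)\in\mathcal O$, a ray can only go from $y$ to $x$ by lingering near the axis for a time comparable to $t$. The corresponding amplitude is $e^{-ct|\log\eps|^2}=O(\eps^\infty)$.

\subsection{Strategy of proof and plan of the paper}

Section~\ref{sec:tools} sets up a semiclassical calculus, proves a propagation lemma valid over $\eps^{-1}$ periods, and reduces smoothness to a high-energy estimate. Theorem~\ref{thm:pos} is proved in Section~\ref{sec:pos}. In Section~\ref{sec:axis} we construct an explicit escape function for the potential~\eqref{eq:W}, and show by an uncertainty principle that no wave can stay near the axis. These ingredients are combined in Section~\ref{sec:main}. Appendix~\ref{app} states the facts we use about pseudo-differential operators.

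Several tools are classical. The propagation lemma is a positive commutator argument in the style of H\"ormander~\cite{Hor}. Averaging along periodic rays goes back to Weinstein~\cite{Wei}, and the use of a rescaled angular momentum is in the spirit of the two-microlocal analysis of~\cite{ALM}. The matrix $\TT$ below is a quartic analogue of Fradkin's tensor~\cite{Fra}. Escape functions near hyperbolic orbits appear in~\cite{GS}. The commutator of the functions defining the stable and unstable manifolds is exploited by Dyatlov~\cite{Dya}, and commutators with an arctangent by Kato~\cite{Kat}.

\section{Semiclassical toolbox and reduction to a high-energy estimate}\label{sec:tools}

In this section, $W$ either belongs to $S^2$ or is given by~\eqref{eq:W}. In both cases~\eqref{eq:Wsymb} holds.

\subsection{Rescaling and symbols}

Let $\eps>0$ be small and set
\[
h=\eps^3,\qquad \sigma=\eps^{2/5},\qquad \Omega=|\log\eps|^2 .
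\]
We write $A\lessapprox B$ or $A=\tO(B)$ when $|A|\le C\Omega^CB$ for some constant $C$. The unitary map $f\mapsto\eps^{-d/2}f(\cdot/\eps)$ conjugates $H$ to $\eps^{-4}P$. Here $P=\Op(p)$, where $\Op$ is the Weyl quantization with parameter $h$, and
\[
p=p_0+\eps^2W_\eps,\qquad p_0=\tfrac12|\xi|^2+\tfrac14|x|^4,\qquad W_\eps(x)=\eps^2W(x/\eps).
\]
The propagator becomes $\cE(t)=e^{-itP/\eps^4}$. By~\eqref{eq:Wsymb}, $\nabla W_\eps$ is uniformly bounded on bounded sets, and
\begin{equation}\label{eq:Weps}
|\partial^\alpha W_\eps|\lessapprox\eps^{-(|\alpha|-2)_+}\jap{x}^2 .
\end{equation}

Given a positive weight $w$, we say that $a\in\cS(w)$ on a subset of $\R^{2d}$ if on this subset
\[
|\partial^\alpha a|\lessapprox w\,(\eps\sigma)^{-|\alpha|}\qquad\text{for every }\alpha .
\]
We put $\cS=\cS(1)$. When no subset is mentioned, it is $\R^{2d}$. For a symbol $a$, which may depend on time, we write
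\[
\dot a=\partial_ta+\eps^{-1}\{p,a\},\qquad \{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b .
\]
If $b\in\cS$ is constant outside a fixed compact set, then~\eqref{eq:Weps} and~\eqref{eq:A3} give, for every $N$,
\begin{equation}\label{eq:heis}
\partial_t\Op(b)+i\eps^{-4}[P,\Op(b)]=\Op(\dot b)+\eps^{4/5}\Op(c)+O(\eps^N),
\end{equation}
with $c\in\cS$ supported in $\supp b$.

Complex conjugation turns $\cE(t)$ into $\cE(-t)$. For real $a$, it turns $\Op(a)$ into $\Op(a(x,-\xi))$. We refer to this as \emph{time reversal}.

\subsection{Concentration and propagation}

\begin{definition}
A family $\psi=\psi_\eps$ with $\|\psi\|_{L^2}\lessapprox1$ is \emph{concentrated in} $\Sigma=\Sigma_\eps\subset\R^{2d}$ if $\Op(a)\psi=O_{L^2}(\eps^\infty)$ for every $a\in\cS$ whose support does not meet $\Sigma$.
\end{definition}

Times and other parameters may depend on $\eps$, so statements about concentration are automatically uniform in them. Let $\psi$ be concentrated in $\Sigma$ and let $b\in\cS$. By~\eqref{eq:A2}, $\Op(b)\psi$ is concentrated in $\Sigma\cap\supp b$. If $b=1$ near $\Sigma$, then $\Op(b)\psi=\psi+O(\eps^\infty)$.

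\begin{lemma}[Barriers]\label{lem:barrier}
Let $\mathcal D\subset\R^{2d}$ be open. Let $f_1,\dots,f_k$ be real functions on $[0,t_1]\times\mathcal D$, smooth in $(x,\xi)$, continuous and piecewise $C^1$ in $t$, with $t_1=O(1)$. Put
\[
\Sigma_t(\theta)=\{(x,\xi)\in\mathcal D:\ \max_jf_j(t,x,\xi)\le\theta\}.
\]
Assume that the sets $\Sigma_t(1)$ lie in a compact subset of $\mathcal D$ and in a ball independent of $\eps$. Assume also that, for each $j$,
\[
f_j\in\cS,\quad \dot f_j\in\cS,\quad \dot f_j\le0\qquad\text{on }\Sigma_t(1)\cap\{f_j\ge0\}.
\]
If $\psi$ is concentrated in $\Sigma_0(0)$, then $\cE(t)\psi$ is concentrated in $\Sigma_t(1)$.
\end{lemma}

\begin{proof}
For $\theta\in(0,1]$, let $\chi_\theta$ be smooth and non-increasing, equal to $1$ on $(-\infty,2\theta/3]$ and to $0$ on $[\theta,\infty)$. Let $b_\theta=1-\prod_j\chi_\theta(f_j)$, extended by $1$ outside $\mathcal D$, and let $B_\theta=\Op(b_\theta)$. Then $b_\theta,\dot b_\theta\in\cS$ and $b_\theta\dot b_\theta\le0$. Moreover $b_{\theta/2}=1$ near $\supp b_\theta$.

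Write $\psi_t=\cE(t)\psi$. By~\eqref{eq:heis} and~\eqref{eq:A2},
\[
\frac{d}{dt}\|B_\theta\psi_t\|^2=\big\langle\Op(2b_\theta\dot b_\theta+\eps^{1/5}c)\psi_t,\psi_t\big\rangle+O(\eps^N),
\]
with $c\in\cS$ supported in $\supp b_\theta$. On the right we may replace both copies of $\psi_t$ by $B_{\theta/2}\psi_t$. Then~\eqref{eq:A1} bounds the right-hand side from above by $\tO(\eps^{1/5})\|B_{\theta/2}\psi_t\|^2+O(\eps^N)$.

Since $B_\theta\psi_0=O(\eps^\infty)$, induction on $n$ gives $\sup_t\|B_\theta\psi_t\|^2\lessapprox\eps^{n/5}$ for all $n$ and $\theta$. Finally, if $\supp a$ misses $\Sigma_t(1)$, then $\Op(a)=\Op(a)B_1+O(\eps^\infty)$.
\end{proof}

We shall use the energy windows $J_j=[1-j/20,\,2+j/20]$, $0\le j\le9$. The two functions $20(p-\max J_j)$ and $20(\min J_j-p)$ satisfy $\dot f=0$. We call them the \emph{energy barriers}. They lead from $\{p\in J_j\}$ to $\{p\in J_{j+1}\}$.

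\subsection{Slow variables}

Consider the matrices
\[
\TT=\xi\otimes\xi+\tfrac12|x|^2\,x\otimes x,\qquad \LL=\eps^{-1}(\xi\otimes x-x\otimes\xi).
\]
The first is even in $\xi$ and has trace $2p_0$. The second is odd in $\xi$ and satisfies $\{p_0,\LL\}=0$. Direct differentiation gives
\begin{equation}\label{eq:p0T}
\{p_0,\TT_{ij}\}=(x\cdot\xi)x_ix_j-\tfrac12|x|^2(x_i\xi_j+x_j\xi_i),
\end{equation}
and hence
\begin{equation}\label{eq:TL}
\begin{aligned}
\dot\TT&=-\tfrac12(\LL x\otimes x+x\otimes\LL x)-\eps(\nabla W_\eps\otimes\xi+\xi\otimes\nabla W_\eps),\\
\dot\LL&=x\otimes\nabla W_\eps-\nabla W_\eps\otimes x .
\end{aligned}
\end{equation}

\subsection{A criterion for smoothness}

Fix a radial function $\Psi\in C_c^\infty(\{\frac32<|\xi|<\frac{19}{10}\})$ with $\int_0^\infty\Psi(\eps^2\xi)\,d\eps/\eps=1$ for $\xi\ne0$. Let $D=-i\nabla$.

\begin{proposition}\label{prop:red}
Let $I$ be an open interval and $\cin,\cout\in C_c^\infty(\R^d)$. Suppose that
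\begin{equation}\label{eq:goal}
\sup_{t\in I}\big\|\cout\,e^{-itH}\cin\Psi(\eps^2D)\big\|_{L^2\to L^2}=O(\eps^\infty).
\end{equation}
Then $E$ is smooth on $I\times\{\cout\ne0\}\times\{\cin\neq0\}$.
\end{proposition}

\begin{proof}
Integrating in $\eps$, we see that $\cout e^{-itH}\cin$ is bounded from $H^{-N}$ to $L^2$ for every $N$, uniformly in $t\in I$. Multiplication by a test function is Hilbert--Schmidt from $L^2$ to $H^{-d}$. Hence all the derivatives $\partial_y^\alpha E$ are locally square integrable on the set in question.

Since $i\partial_tE=H_xE=H_yE$, the same holds for $\partial_t^jH_x^k\partial_y^\alpha E$. So all powers of the elliptic operator $-\partial_t^2+H_x-\Delta_y$ map $E$ into $L^2_{\mathrm{loc}}$, and $E$ is smooth.
\end{proof}

\section{Perturbations of order two: Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

Let $W\in S^2$ and fix a point $(t_0,x_0,y_0)$. We show that $E$ is not square integrable near it. Square integrability near a point is an open condition, so by time reversal we may assume $t_0>0$. The second derivatives of $W_\eps$ are uniformly bounded. We restrict $\eps$ to a sequence along which $W_\eps$ converges in $C^1_{\mathrm{loc}}$ to some $W_0\in C^{1,1}$.

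\subsection{The averaged motion}

Let $X$ be the periodic solution of $X''=-X^3$ with $X(0)=0$ and $X'(0)=1$. Denote the mean over a period by a bar, and set
\[
a=\tfrac12\overline{X^2},\qquad w(\omega)=\overline{W_0(X\omega)}\quad(\omega\in\mathbf S^{d-1}).
\]
By the direct method, the functional
\[
\int_0^{t_0}\Big(\frac{|\dot\omega|^2}{2a}+w(\omega)\Big)dt+y_0\cdot\omega(0)-x_0\cdot\omega(t_0)
\]
has a minimizer among $H^1$ curves on the sphere. With $b=\dot\omega/a$, the minimizer solves~\eqref{eq:slow}. The natural boundary conditions say that $b(0)$ is the projection of $y_0$ on $\omega(0)^\perp$, and that $b(t_0)$ is the projection of $x_0$ on $\omega(t_0)^\perp$. Extend this solution to $[0,t_0+1]$, and put
\[
Z=(\TT,\LL),\qquad Z_0(t)=(\omega\otimes\omega,\ \omega\otimes b-b\otimes\omega).
\]

\begin{lemma}\label{lem:avg}
There exists $C>0$ such that the following holds for every small $\delta>0$. If $\psi$ is concentrated in $\{|Z-Z_0(0)|\le\delta/2\}$, then $\cE(t)\psi$ is concentrated in $\{|Z-Z_0(t)|\le C\delta\}$ for $0\le t\le t_0+1$.
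\end{lemma}

\begin{proof}
We work on $\mathcal D=\{\frac14<p_0<1,\ |\LL|<C_0\}$, with $C_0$ large. By~\eqref{eq:TL}, $\dot Z=G_\eps(x,\LL)+O(\eps)$, where
\[
G_\eps(x,\LL)=\big(-\tfrac12(\LL x\otimes x+x\otimes\LL x),\ x\otimes\nabla W_\eps-\nabla W_\eps\otimes x\big).
\]
The functions $G_\eps$ are uniformly Lipschitz in $(x,\LL)$ and converge uniformly to the corresponding $G_0$.

Let $\varphi^s$ be the flow of $p_0$, let $x^s$ be its position component, and let $\Pi=\Pi(p_0)$ be the period of the orbits through the origin. Every point of $\mathcal D$ is within $O(\eps)$ of such an orbit, because $x\wedge\xi=O(\eps)$. Hence $\varphi^\Pi=\mathrm{id}+O(\eps)$ on $\mathcal D$. Define
\[
\bar G=\frac1\Pi\int_0^\Pi G_\eps(x^s,\LL)\,ds,\qquad g=\frac1\Pi\int_0^\Pi s\,G_\eps(x^s,\LL)\,ds .
\]
Both belong to $\cS$ on $\mathcal D$. Integration by parts gives $\{p_0,g\}=G_\eps(x^\Pi,\LL)-\bar G$. Therefore $\tilde Z=Z-\eps g$ and its time derivative belong to $\cS$ on $\mathcal D$, and $\dot{\tilde Z}=\bar G+o(1)$.

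By~\eqref{eq:slow}, the mean of $G_0(X\omega,\omega\otimes b-b\otimes\omega)$ over a period is $\dot Z_0$. On the orbit through the origin with direction $\tilde\omega$ we have $\TT=2p_0\,\tilde\omega\otimes\tilde\omega$. So, up to $O(\eps)$, the matrix $\TT$ determines the nearby orbit in a Lipschitz way. It follows that
\[
|\dot{\tilde Z}-\dot Z_0(t)|\le C|\tilde Z-Z_0(t)|+o(1)
\]
whenever $|\tilde Z-Z_0(t)|$ is small. Lemma~\ref{lem:barrier} thus applies to $f=\delta^{-2}e^{-C't}|\tilde Z-Z_0(t)|^2-1$, with $C'$ large and independent of $\delta$.
\end{proof}

\subsection{Flux through a small ball}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\cout\in C_c^\infty$ equal $1$ near $x_0$, with arbitrarily small support, and let $\delta$ be small. Take $\cin\in C_c^\infty(B(y_0,c\delta))$ with $\|\cin\|_{L^2}=1$, and $\xi_0\in B(\omega(0),c\delta)$. If $c$ is small, then
\[
\psi(x)=\eps^{-d/2}\cin(x/\eps)\,e^{i\xi_0\cdot x/h}
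\]
satisfies the hypothesis of Lemma~\ref{lem:avg}. So, for $t\in I=[t_0,t_0+\delta]$, the state $\psi_t=\cE(t)\psi$ is concentrated in $\Sigma=\{|Z-Z_0(t_0)|\le C\delta\}$. Let $\zeta\in\cS$, $0\le\zeta\le1$, equal $1$ near $\Sigma$ and be supported in $\Sigma'=\{|Z-Z_0(t_0)|\le2C\delta\}$.

Write $\omega=\omega(t_0)$. On $\Sigma'$ we have $(\omega\cdot\xi)^2+\frac12|x|^2(\omega\cdot x)^2=1+O(\delta)$. Hence the angle
\[
\vartheta=\arg\big(\omega\cdot\xi+i\,\omega\cdot(x-\eps x_0)\big)
\]
is smooth there, and
\[
\{p,\vartheta\}=\frac{(\omega\cdot\xi)^2+|x|^2(\omega\cdot x)^2}{(\omega\cdot\xi)^2+(\omega\cdot x)^2}+O(\eps)\ge c_0>0 .
\]
Let $\Phi$ be a $2\pi$-periodic smoothed sawtooth function. We require $\Phi'(\vartheta)=1$ at distance more than $\delta\eps$ from $2\pi\mathbf Z$, and $|\Phi^{(j)}|\le C_j(\delta\eps)^{-j}$ for $j\geq0$. Then $\zeta\Phi(\vartheta)\in\cS$ and
\[
\{p,\zeta\Phi(\vartheta)\}=\zeta\{p,\vartheta\}+\eps^{-1}e+\Phi(\vartheta)\{p,\zeta\},
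\]
where $e\in\cS$ is supported in $\Sigma'\cap\{|\vartheta|\le\delta\eps\}$. The last term vanishes near $\Sigma$.

Put $z=x/\eps$. On the support of $e$ we have $\omega\cdot(z-x_0)=O(\delta)$ and $\xi=\omega+O(\delta^{1/2})$. We also have
\[
(z\cdot\omega)\xi-(\xi\cdot\omega)z=\LL\omega=(x_0\cdot\omega)\omega-x_0+O(\delta).
\]
Thus $z=x_0+O(\delta^{1/2})$, and $\cout(\cdot/\eps)=1$ near $\supp e$ if $\delta$ is small. By~\eqref{eq:heis}, \eqref{eq:A1} and~\eqref{eq:A2},
\[
\eps\frac{d}{dt}\big\langle\Op(\zeta\Phi(\vartheta))\psi_t,\psi_t\big\rangle\ge c_0-o(1)-\tO(\eps^{-1})\|\cout(\cdot/\eps)\psi_t\|^2 .
\]
The integral of the left-hand side over $I$ is $\tO(\eps)$. In the original variables, we conclude that for small $\eps$
\[
\int_I\big\|\cout\,e^{-itH}\big(\cin e^{i\langle k,\cdot\rangle}\big)\big\|^2dt\ge\eps^2\qquad\text{for all }k\in\eps^{-2}B(\omega(0),c\delta).
\]
Suppose that $\cout(x)E(t,x,y)\cin(y)$ belonged to $L^2(I\times\R^{2d})$. By Plancherel's theorem, the left-hand side would then be an integrable function of $k$. This is impossible, since $\eps^2\eps^{-2d}\to\infty$.
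\end{proof}

\section{Escape from the axis}\label{sec:axis}

From now on $W$ is given by~\eqref{eq:W}. Put $r=(\eps^2+|x|^2)^{1/2}$, and let $\Lambda$ stand for $\Lambda(x/\eps)=(1+\log(r/\eps))^4$. Since $W_\eps$ is a function of $r$ and $|x'|$, we have
\[
\nabla W_\eps=k_0\,x+k\,(0,x'),\qquad k=\frac{\Lambda}{\jap{\Lambda x'/r}},
\]
where $k_0=2\Gamma+k^{-1}+(1-4\Lambda^{-1/4})\,k\Lambda^{-2}\jap{\Lambda x'/r}^{0}$ is bounded. On bounded sets,
\[
k\le\Lambda\le C\Omega^2,\qquad k|x'|\le r,\qquad |\partial^\alpha k|+|\partial^\alpha k_0|\lessapprox\eps^{-|\alpha|}.
\]

We use the first rows of $\TT$ and $\LL$:
\[
\Theta=\TT_{11},\qquad T=(\TT_{1j})_{j\ge2}=\xi_1\xi'+\tfrac12|x|^2x_1x',\qquad \ell=(\LL_{1j})_{j\ge2}=\eps^{-1}(\xi_1x'-x_1\xi').
\]
They satisfy the algebraic identities
\begin{equation}\label{eq:inv}
\Theta x'=x_1T+\eps\xi_1\ell,\qquad \Theta\xi'=\xi_1T-\tfrac\eps2|x|^2x_1\ell,\qquad \Theta=2p_0-|\xi'|^2-\tfrac12|x|^2|x'|^2 .
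\end{equation}
From~\eqref{eq:p0T} and~\eqref{eq:TL} we get
\begin{equation}\label{eq:dyn}
\begin{aligned}
\dot T&=\tfrac12|x|^2\ell-(x'\cdot\ell)x'-\eps\big(k_0x_1\xi'+(k_0+k)\xi_1x'\big),\\
\dot\ell&=kx_1x'=\frac{kx_1^2}{\Theta}\,T+\eps\frac{kx_1\xi_1}{\Theta}\,\ell .
\end{aligned}
\end{equation}

\subsection{An escape function}

Let $\kappa,\rho_*\in(0,1)$ be constants to be chosen. Define
\begin{gather*}
K=\frac{\Omega^2}{\jap{\Omega^2T}},\qquad \rho=\big(\sigma^2+|\ell|^2+K|T|^2\big)^{1/2},\qquad n=\rho^2(\rho+\Omega^{-1}),\\
q=T\cdot\ell+\kappa\eps(x\cdot\xi)\rho^2,\qquad \cN=\big\{\tfrac12<p<4,\ \Theta>\tfrac12,\ \rho<\rho_*\big\}.
\end{gather*}
The functions $\rho$ and $n$ are even in $\xi$, and $q$ is odd.

\begin{lemma}\label{lem:cl}
One can choose $\kappa$ and $\rho_*$ so that, for small $\eps$, the following holds on $\cN$.
\begin{enumerate}
\item $\Theta\ge\frac34$, \ $|T|\le C\rho(\rho+\Omega^{-1})$, \ $|q|\le Cn$, \ and $\rho^2\ge c\min(\Omega n,n^{2/3})$.
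\item $|\dot\rho|\le C\min(\Omega\rho,1)$, \ $|\dot n|\le C\rho^2$, \ and $\dot q\ge c\rho^2-C\sigma^2$.
\item $T,\ell,\rho$ and their time derivatives belong to $\cS(\rho)$, and $q,n,\dot q,\dot n\in\cS(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $K|T|^2\ge2^{-1/2}\min(\Omega^2|T|^2,|T|)$. This gives the bound on $|T|$, and then the bound on $|q|$. By~\eqref{eq:inv}, $|x'|+|\xi'|\le C\rho$, so $\Theta\ge\frac34$ if $\rho_*$ is small. For the last inequality, distinguish the cases $\rho\le\Omega^{-1}$ and $\rho\ge\Omega^{-1}$.

(2) Observe that $K|T|\le\min(\Omega\rho,1)$ and $|\nabla_T(K|T|^2)|\le3K|T|$. By~\eqref{eq:dyn} and~\eqref{eq:inv}, we have $|\dot T|\le C\rho$ and
\[
|\dot\ell|\le C\min(1,\Omega^2|x'|)\le C\big(K|T|+\eps\Omega^2\rho\big)\le C\min(\Omega\rho,1).
\]
The bounds on $\dot\rho$ and $\dot n$ follow. Since $\{p_0,x\cdot\xi\}=2p_0-\frac32|x|^4$, we obtain
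\[
\dot q=\tfrac12|x|^2|\ell|^2+\frac{kx_1^2}{\Theta}|T|^2+\kappa\big(2p_0-\tfrac32|x|^4\big)\rho^2+O\big(\rho_*^2+\eps\Omega^2\big)\rho^2 .
\]
The first two terms are non-negative. Where $|x|^4\le\frac13$, the third is at least $\kappa\rho^2/3$.

Where $|x|^4\ge\frac13$, we have $x_1^2\ge\frac12$, and $\Lambda$ is comparable to $\Omega^2$. Moreover $\Omega^2|x'|\le C(1+\Omega^2|T|)$, so $k\ge cK$. The first two terms then add up to at least $c(\rho^2-\sigma^2)$. It suffices to take $\kappa$ small, and then $\rho_*$ small.

(3) The functions $T,\ell,\dot T,\dot\ell$ are $\tO(\rho)$. Their derivatives of order $j\ge1$ are $\tO(\eps^{-j})$, and $\eps^{-j}\le\rho(\eps\sigma)^{-j}$ because $\rho\ge\sigma$. So they belong to $\cS(\rho)$. The rest follows from the chain rule, from $\{p,x\cdot\xi\}\in\cS$, and from $n/2\le\rho^2\le\Omega n$.
\end{proof}

For $R<\rho_*$, the set
\[
\cN(j,R)=\cN\cap\{p\in J_j,\ \rho\le R\}
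\]
is a compact subset of $\cN$, by (1). If $\sigma\le R<\rho_*/2$, a product of functions of $p$ and of $\rho/R$ gives a symbol in $\cS$ that equals $1$ near $\cN(j,R)$ and is supported in $\cN(j+1,2R)$.

\begin{lemma}[Escape]\label{lem:esc}
There exist $\gamma_0,c_1,C_1>0$ with the following property. Fix $\gamma\in(0,\gamma_0]$. Let $R(0)\ge\sigma$ and $\sigma^2\le\nu(0)\le1$, and let
\[
\dot R=C_1\min(\Omega R,1),\qquad \dot\nu=-c_1\min(\Omega\nu,\nu^{2/3}),
\]
where $\nu$ is kept constant once it has reached $\sigma^2$. Suppose that $\psi$ is concentrated in $\cN(j,R(0))\cap\{q\ge2\gamma n-\nu(0)\}$, with $j\le8$. Then, for $0\le t\le1$ and as long as $2R(t)<\rho_*$, the state $\cE(t)\psi$ is concentrated in
\[
\cN(j+1,2R(t))\cap\{q\ge\gamma n-\nu(t)\}.
\]
The same holds for $\cE(-t)$, with $q$ replaced by $-q$. Moreover, $\nu(t)=\sigma^2$ as soon as
\begin{equation}\label{eq:time}
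t\ge\frac{3}{c_1}\nu(0)^{1/3}+\frac1{c_1\Omega}\log\frac{\nu(0)}{\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:barrier} on $\cN$, with the energy barriers and
\[
f_1=\frac\rho R-1,\qquad f_2=2-\frac{q+\nu}{\gamma n}.
\]
Where $0\le f_1\le1$, we have $R\dot f_1=\dot\rho-(1+f_1)\dot R\le0$ if $C_1$ is large.

Where $0\le f_2\le1$, we have $\nu=(2-f_2)\gamma n-q\le Cn$. Hence $\rho^2\ge c\min(\Omega\nu,\nu^{2/3})$. This shows that $|\dot\nu|\le Cc_1\rho^2$, and that $\sigma^2=o(\rho^2)$ since $\nu\ge\sigma^2$. Therefore
\[
-\gamma n\dot f_2=\dot q+\dot\nu-(2-f_2)\gamma\dot n\ge\big(c-o(1)-Cc_1-C\gamma\big)\rho^2\ge0
\]
if $c_1$ and $\gamma_0$ are small. On these two sets, the required symbol bounds follow from Lemma~\ref{lem:cl}(3).

The statement for $\cE(-t)$ follows by time reversal. Integrating the equation for $\nu$ gives~\eqref{eq:time}.
\end{proof}

\subsection{Waves cannot stay near the axis}

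Fix $\gamma\in(0,\gamma_0]$; constants may now depend on $\gamma$. Let $\chi=\chi_0(\gamma n/\sigma^2)\chi_1(p)$ on $\cN$, and $\chi=0$ elsewhere. Here $\chi_0$ and $\chi_1$ are smooth with values in $[0,1]$. The function $\chi_0$ equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. The function $\chi_1$ equals $1$ on $J_4$ and is supported in $J_5$. Then $\chi\in\cS$ is even in $\xi$. For a large constant $A$, set
\[
X=\Op(\chi),\qquad \tau=A/\Omega,\qquad M=X\cE(\tau)X .
\]
By~\eqref{eq:A1}, $\|X\|\le1+\tO(\eps^{1/5})$. Hence $\|M^j\|\le2$ for $j\le\Omega^2$.

On $\supp\chi$ we have $\rho\le C\Omega^{1/2}\sigma$ and $q\ge2\gamma n-C\sigma^2$. So Lemma~\ref{lem:esc} gives the following for $A$ large and $\|v\|\lessapprox1$:
\begin{align}
&\cE(t)Xv\text{ is concentrated in }\cZ:=\cN(6,\Omega\sigma)\text{ for }0\le t\le\tau,\label{eq:stay}\\
&\cE(\tau)Xv\text{ is concentrated in }\cZ\cap\{q\ge\gamma n-\sigma^2\}.\label{eq:out}
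\end{align}
Let $\zeta\in\cS$ equal $1$ near $\cZ$ and be supported in $\cZ':=\cN(7,2\Omega\sigma)$.

We now construct a stable coordinate $s$ and an unstable coordinate $u$. They will be accurate up to $\sigma^3=\eps^{6/5}$. The point is that this is smaller than $\eps$, the scale at which the uncertainty principle acts on the pair $(s,u)$.

\begin{lemma}\label{lem:su}
There exist real symbols $s,u,\lambda$ on $\R^{2d}$ and $\tilde s$ on $\cZ'$ with the following properties, where $\beta:=\eps\{s,u\}$.
\begin{enumerate}
\item We have $u(x,\xi)=s(x,-\xi)$ and $\lambda\ge c\Omega$. The symbols $s$ and $u$ are supported in a fixed compact set. The symbols $\eps s$, $\eps u$, $\beta$, $\lambda$ and all their derivatives are $\tO(1)$.
\item On $\cZ'$ we have
\begin{gather*}
\tilde s\in\cS(\sigma),\qquad \tilde s-s\in\cS(\eps\sigma),\qquad \dot{\tilde s}+\lambda\tilde s\in\cS(\sigma^3),\\
\beta-1\in\cS(\sigma^2),\qquad \{s,\chi\}\in\cS\big((\eps\sigma)^{-1}\big).
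\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Linearization.} Unless stated otherwise, symbol classes refer to $\cZ'$. By~\eqref{eq:inv}, $x'/r$ and $\xi'$ belong to $\cS(\sigma)$. Put
\[
e=\tfrac12\xi_1^2+\tfrac14x_1^4,\qquad \Lambda_1=\big(1+\log\jap{x_1/\eps}\big)^4 .
\]
Then $p_0-e$, $\Theta-2e$ and $k-\Lambda_1$ belong to $\cS(\sigma^2)$. For the last one, write $k-\Lambda=\Lambda(\jap{\Lambda x'/r}^{-1}-1)$ and $\eps^2+x_1^2=r^2(1-|x'/r|^2)$.

We only use the components $T_2=\TT_{12}$ and $\ell_2=\LL_{12}$. Since $\eps\le\sigma^2$, \eqref{eq:dyn} gives
\[
\dot T_2\equiv a\,\ell_2,\qquad \dot\ell_2\equiv b\,T_2,\qquad\text{where}\quad a=\frac{x_1^2}{2},\quad b=\frac{\Lambda_1x_1^2}{2e},
\]
and $\equiv$ denotes equality modulo $\cS(\sigma^3)$.

\emph{Averaging.} Let $\varphi^t$ be the flow of $e$ in the $(x_1,\xi_1)$-plane, with period $\Pi(e)$, for $\frac14\le e\le5$. Let $\bar a(e)$ and $\bar b(e)$ be the means of $a$ and $b$ along this flow. They are comparable to $1$ and to $\Omega^2$ respectively. The orbits have the form $x_1(t)=e^{1/4}Y(e^{1/4}t)$ for a fixed periodic function $Y$, and $(x_1\partial_{x_1})^j(\Lambda_1x_1^2)=\tO(1)$. Hence all derivatives of $\bar a$ and $\bar b$ are $\tO(1)$.

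For $f\in\{a,b\}$, put
\[
g_f=\frac1\Pi\int_0^\Pi t\,\big(f-\bar f(e)\big)\circ\varphi^t\,dt,\qquad\text{so that}\qquad\{e,g_f\}=f-\bar f(e).
\]
As for $f$ itself, we have $|\partial^\alpha g_f|\lessapprox\eps^{-(|\alpha|-2)_+}$. Thus $g_f$ and $\nabla g_f$ belong to $\cS$, and
\[
\eps\dot g_f=\{e,g_f\}-\big(|x'|^2x_1+\eps^2\partial_1W_\eps\big)\partial_{\xi_1}g_f\in f-\bar f(p_0)+\cS(\sigma^2).
\]
Consequently $\tilde T=T_2-\eps g_a\ell_2$ and $\tilde\ell=\ell_2-\eps g_bT_2$ satisfy
\[
\dot{\tilde T}\equiv\bar a(p_0)\,\tilde\ell,\qquad \dot{\tilde\ell}\equiv\bar b(p_0)\,\tilde T .
\]

\emph{Diagonalization.} For $p_0\in[\frac12,4]$ define
\[
\alpha_\pm=\frac{(\bar b/\bar a)^{\pm1/4}}{2\sqrt{p_0}},\qquad \lambda=(\bar a\bar b)^{1/2},
\]
where $\bar a$ and $\bar b$ are evaluated at $p_0$. Extend $\alpha_\pm$ to compactly supported functions of $p_0$. Extend $\lambda$ to a function of $p_0$ that is bounded below by $c\Omega$ and constant for large $p_0$. In both cases we keep all derivatives $\tO(1)$. Set
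\[
s=\alpha_+T_2-\alpha_-\ell_2,\qquad u=\alpha_+T_2+\alpha_-\ell_2,\qquad \tilde s=\alpha_+\tilde T-\alpha_-\tilde\ell .
\]
On $\cZ'$ we have $\alpha_+\bar a=\lambda\alpha_-$, $\alpha_-\bar b=\lambda\alpha_+$ and $\dot p_0\in\cS(\eps)$. This gives the three claims about $\tilde s$.

\emph{Brackets.} We have $\eps\{T_2,\ell_2\}=\TT_{11}-\TT_{22}$ and $\{p_0,\ell\}=0$. Therefore
\[
\beta=2\alpha_+\alpha_-(\TT_{11}-\TT_{22})-2\alpha_+\alpha_-'\,(\eps\ell_2)\{p_0,T_2\}
\]
on $\R^{2d}$. As $\eps\ell_2$ is a polynomial independent of $\eps$, this completes the proof of (1). On $\cZ'$ we have $2\alpha_+\alpha_-=1/(2p_0)$ and $\TT_{11}-\TT_{22}-2p_0\in\cS(\sigma^2)$. So $\beta-1\in\cS(\sigma^2)$.

Finally, $\chi$ is a function of $(p,T,\ell)$ whose first partial derivatives in these variables belong to $\cS(\sigma^{-1})$. By (1), the brackets $\{s,p\}$ and $\{s,T_j\}$ belong to $\cS(\eps^{-1})$. So does
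\[
\{s,\ell_j\}=\alpha_+\{T_2,\ell_j\}-\alpha_-\{\ell_2,\ell_j\}.
\]
Indeed, $\{\ell_2,\ell_j\}=\pm\eps^{-1}\LL_{2j}$, and~\eqref{eq:inv} gives $\Theta\LL_{2j}=T_2\ell_j-T_j\ell_2$. This proves the last claim.
\end{proof}

\begin{proposition}[Decay near the axis]\label{prop:core}
If $A$ is large enough and $N=\lceil4|\log\eps|\rceil$, then $\|M^{2N}\|\lessapprox\eps^{1/10}$.
\end{proposition}

\begin{proof}
Let $Q_s=\Op(s)$ and $Q_u=\Op(u)$. These operators are self-adjoint, with norms $\tO(\eps^{-1})$.

\emph{Step 1: contraction of the stable coordinate.} Let $\tilde Q=\Op(\zeta\tilde s)$. On states concentrated in $\cZ$, the operators $\tilde Q$ and $Q_s$ differ by $\tO(\eps\sigma)$.

Let $\|v\|\le1$ and $w(t)=\tilde Q\,\cE(t)Xv$ for $0\le t\le\tau$. We apply~\eqref{eq:heis} to $\zeta\tilde s/\sigma$. The remainder contributes $\tO(\sigma\eps^{4/5})=\tO(\eps^{6/5})$. The term $\dot\zeta\tilde s$ contributes $O(\eps^\infty)$, by~\eqref{eq:stay}. Using Lemma~\ref{lem:su} and~\eqref{eq:A2}, we get
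\[
\partial_tw=-i\eps^{-4}Pw-\Op(\lambda)w+\tO(\eps^{6/5}).
\]
By~\eqref{eq:A1}, $\Op(\lambda)\ge c\Omega$ for a smaller $c>0$. Therefore
\[
\|Q_s\cE(\tau)Xv\|\le e^{-cA}\|Q_sXv\|+\tO(\eps^{6/5}).
\]
By~\eqref{eq:A3} and the bound on $\{s,\chi\}$, we also have $\|[Q_s,X]\|\lessapprox h/(\eps\sigma)=\eps^{8/5}$. For large $A$, this yields
\[
\|Q_sMv\|\le\tfrac12\|Q_sv\|+\tO(\eps^{6/5})\|v\|\qquad\text{for all }v\in L^2 .
\]
We iterate $N$ times and use $2^{-N}\eps^{-1}\le\eps^{6/5}$. Time reversal exchanges $Q_s$ with $Q_u$ and $M$ with $M^*$. Thus
\begin{equation}\label{eq:contr}
\|Q_sM^N\|+\|Q_u(M^*)^N\|\lessapprox\eps^{6/5}.
\end{equation}

\emph{Step 2: uncertainty principle.} Let $f,g$ be unit vectors, and put $v=M^Nf$ and $v'=(M^*)^Ng$. Define $B=i\eps^{-2}[Q_s,Q_u]$. By Lemma~\ref{lem:su}(1) and~\eqref{eq:A4},
\[
B=\Op(\beta)+\tO(\eps^5),\qquad \|[Q_u,B]\|\lessapprox\eps^2 .
\]
Since $v$ is concentrated in $\supp\chi$, we have $\|(B-1)v\|\lessapprox\sigma^2$.

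For $\mu\ge\eps$, let $G_\mu=(Q_u-i\mu)^{-1}$. The identity $(B-1)G_\mu=G_\mu(B-1)+G_\mu[Q_u,B]G_\mu$ gives
\[
\|(B-1)G_\mu v\|\lessapprox\sigma^2/\mu .
\]
Consider the bounded operator $F=\arctan(Q_u/\eps)=\int_\eps^\infty\Re G_\mu\,d\mu$. We have
\[
i[Q_s,G_\mu]=-\eps^2G_\mu BG_\mu,\qquad -\Re\int_\eps^\infty G_\mu^2\,d\mu=\eps\,(Q_u^2+\eps^2)^{-1}.
\]
It follows that
\[
\big\langle i[Q_s,F]v,v\big\rangle=\eps^3\|G_\eps v\|^2+\tO(\eps\sigma^2).
\]
The left-hand side is at most $\pi\|Q_sv\|\|v\|\lessapprox\eps^{6/5}$, by~\eqref{eq:contr}. Hence $\|\eps G_\eps v\|^2\lessapprox\eps^{1/5}$. Using~\eqref{eq:contr} once more, we conclude that
\[
|\langle M^{2N}f,g\rangle|=\big|\big\langle G_\eps v,(Q_u+i\eps)v'\big\rangle\big|\le\|\eps G_\eps v\|\big(\eps^{-1}\|Q_uv'\|+\|v'\|\big)\lessapprox\eps^{1/10}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\eta\in(0,\gamma_0]$ be a small constant, fixed in Step~2, and take $\gamma=\eta$. In Steps~1 and~2, the constants $C$ and $C_j$ do not depend on $\eta$ or $t$.

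By time reversal it is enough to consider positive times. Choose an open interval $I$ with $\bar I\subset(0,\eta)$, and cutoffs such that
\[
\bar I\times\supp\cout\times\supp\cin\subset\mathcal O .
\]
By Proposition~\ref{prop:red}, we only have to prove~\eqref{eq:goal}. After rescaling, this amounts to
\begin{equation}\label{eq:final}
\langle\cE(t)\psi,\phi\rangle=O(\eps^\infty),\qquad \psi=\cin(\cdot/\eps)\Psi(hD)f,\quad \phi=\cout(\cdot/\eps)g,
\end{equation}
for $t\in I$ and unit vectors $f,g$, all of which may depend on $\eps$.

\medskip
\emph{Step 1: only directions close to the axis matter.} The state $\psi$ is concentrated in $\{p\in J_0,\ |\LL|\le C\eta t\}$. By~\eqref{eq:TL}, $\dot\LL$ is bounded on $\{p\le4\}$. We apply Lemma~\ref{lem:barrier} with time variable $t'\in[0,t]$, using the energy barriers and the function
\[
\frac{|\LL|^2}{C_2^2(t+t')^2}-1,
\]
with $C_2$ large. This shows that $\cE(t)\psi$ is concentrated in $\{p\in J_1,\ |\LL|\le3C_2t\}$.

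Let $b_1\in\cS$ equal $1$ near this set and be supported in $\{p\in J_2,\ |\LL|\le4C_2t\}$. In~\eqref{eq:final} we may replace $\phi$ by $\phi_1=\Op(b_1)\phi$. This state is concentrated in the part of $\supp b_1$ where $z=x/\eps\in\supp\cout$. On that set,
\[
\ell=\xi_1z'-z_1\xi',\qquad |\ell|\le Ct,\qquad |z'|<t,\qquad |z_1|>1/(\eta t).
\]
Hence $|\xi'|\le C\eta t^2$ there. For small $\eps$, it follows that $|T|\le C\eta t^2$ and $\Theta>\frac12$. Since $K|T|^2\le|T|$, we find that
\begin{equation}\label{eq:phi}
\phi_1\text{ is concentrated in }\cN(2,C_3t)\cap\{|q|\le C\eta t^3\}.
\end{equation}

By Lemma~\ref{lem:esc}, $\cE(-t)\phi_1$ is concentrated in $\cN(3,C_4t)$. Let $b_2\in\cS$ equal $1$ near this set and be supported in $\cN(4,2C_4t)$. We may now also replace $\psi$ by $\psi_1=\Op(b_2)\psi$. On $\supp b_2$ we have $|T|\le Ct^2$ by Lemma~\ref{lem:cl}(1). On the set where $\psi$ is concentrated we have $|\ell|\le C\eta t$. Thus
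\begin{equation}\label{eq:psi}
\psi_1\text{ is concentrated in }\cN(0,2C_4t)\cap\{|q|\le C\eta t^3\}.
\end{equation}
Since $t<\eta$, all the radii met in this step and the next are below $\rho_*/3$ if $\eta$ is small.

\medskip
\emph{Step 2: during the middle third of the time, the wave must be near the axis.} On the sets in~\eqref{eq:phi} and~\eqref{eq:psi} we have $n\le Ct^3$. Hence
\[
|q|+2\gamma n\le\nu(0):=C_5\eta t^3 .
\]
Fix $\eta$ so small that $3(C_5\eta)^{1/3}\le c_1/4$. As $|\log\sigma|/\Omega\to0$, the right-hand side of~\eqref{eq:time} is then at most $t/3$ for small $\eps$. By Lemma~\ref{lem:esc}, for $t/3\le t'\le t$, the states $\cE(t')\psi_1$ and $\cE(-t')\phi_1$ are concentrated respectively in
\[
\Sigma_+=\cN(6,\rho_*/3)\cap\{q\ge\gamma n-\sigma^2\},\qquad \Sigma_-=\cN(3,\rho_*/3)\cap\{q\le\sigma^2-\gamma n\}.
\]

We claim that, whenever $w_\pm$ are concentrated in $\Sigma_\pm$,
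\begin{equation}\label{eq:insert}
\langle w_+,w_-\rangle=\langle X^2w_+,w_-\rangle+O(\eps^\infty).
\end{equation}
Indeed, $(1-X^2)w_-$ is concentrated in $\Sigma_-\cap\supp(1-\chi)$. On this set $\gamma n\ge2\sigma^2$, so the function $\theta=(q+\sigma^2)/(\gamma n)$ is non-positive. On $\Sigma_+$ we have $\theta\ge1$. By Lemma~\ref{lem:cl}, $\theta\in\cS$ on $\cN$. Multiplying a function of $\theta$ by a cutoff to $\cN$, we obtain $b\in\cS$ that equals $1$ near $\Sigma_+$ and $0$ near $\Sigma_-\cap\supp(1-\chi)$. Then
\[
w_+=\Op(b)w_++O(\eps^\infty),\qquad \Op(b)(1-X^2)w_-=O(\eps^\infty),
\]
which proves~\eqref{eq:insert}.

\medskip
\emph{Step 3: conclusion.} Let $L=\lfloor t/(3\tau)\rfloor$. For $0\le j\le L$, put $t_j=t/3+j\tau$, so that $t_j\le2t/3$. Define
\[
w_0=\cE(t/3)\psi_1,\qquad w_{j+1}=\cE(\tau)X^2w_j .
\]
The norms of the $w_j$ are $\tO(1)$, uniformly in $j\le L$. Each $w_j$ is concentrated in $\Sigma_+$, by Step~2 for $j=0$ and by~\eqref{eq:out} for $j\ge1$. Each state $\cE(t_j-t)\phi_1$ is concentrated in $\Sigma_-$.

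We apply~\eqref{eq:insert} at the times $t_0,\dots,t_L$. There are $O(\Omega)$ of them, and $Xw_L=M^LXw_0$. Therefore
\[
\langle\cE(t)\psi_1,\phi_1\rangle=\big\langle M^LXw_0,\ X\cE(t_L-t)\phi_1\big\rangle+O(\eps^\infty).
\]
Now $L/(2N)\ge c|\log\eps|$ tends to infinity, uniformly for $t\in I$. Proposition~\ref{prop:core} thus gives $\|M^L\|=O(\eps^\infty)$. This proves~\eqref{eq:final}, and with it Theorem~\ref{thm:main}.\qed

\appendix
\section{Pseudo-differential operators}\label{app}

The Weyl quantization is
\[
\Op(a)f(x)=(2\pi h)^{-d}\iint e^{i(x-y)\cdot\xi/h}\,a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\]
For $0\le\delta<\frac12$ and $k\in\R$, let $S_\delta^k$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha h^{-\delta|\alpha|}\jap{(x,\xi)}^k$. The following statements are in~\cite[Chapter~4]{Zwo}. The G{\aa}rding inequality for $\delta>0$ follows from the case $\delta=0$ by dilating phase space by $h^\delta$.

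\begin{theorem}
\begin{enumerate}
\item If $a\in S_\delta^0$, then $\Op(a)$ is bounded on $L^2$, uniformly in $h$. If moreover $a\ge0$, then $\Op(a)\ge-Ch^{1-2\delta}$.
\item If $a\in S^k_\delta$ and $b\in S^{k'}_\delta$, then for every $N$ the symbol of $\Op(a)\Op(b)$ equals
\[
\sum_{j<N}\frac1{j!}\Big(\frac h{2i}\Big)^j(\partial_\xi\cdot\partial_y-\partial_x\cdot\partial_\eta)^j\,a(x,\xi)b(y,\eta)\Big|_{(y,\eta)=(x,\xi)}
\]
modulo $h^{N(1-2\delta)}S_\delta^{k+k'}$.
\end{enumerate}
Each estimate involves finitely many seminorms of the symbols.
\end{theorem}

By the last sentence, logarithmic factors in the seminorms only produce logarithmic factors in the conclusions. Our class $\cS$ corresponds to $\delta=7/15$, for which $h^{1-2\delta}=\eps^{1/5}$. Thus, for $a\in\cS$,
\begin{equation}\label{eq:A1}
\|\Op(a)\|\lessapprox1,\qquad\text{and}\qquad a\ge0\ \Longrightarrow\ \Op(a)\ge-\tO(\eps^{1/5}).
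\end{equation}
For $a,b\in\cS$ and every $N$, there is $c\in\cS$, supported in $\supp a\cap\supp b$, such that
\begin{equation}\label{eq:A2}
\Op(a)\Op(b)=\Op(ab)+\eps^{1/5}\Op(c)+O(\eps^N).
\end{equation}
If in addition $\nabla a\in\cS$, the factor $\eps^{1/5}$ improves to $h/(\eps\sigma)=\eps^{8/5}$.

In a commutator, the terms with even $j$ cancel. Suppose that $a\in\cS(\jap{(x,\xi)}^4)$, and that its third derivatives belong to $\cS$ on bounded sets. Suppose that $b\in\cS$ is constant outside a fixed compact set. Since $h^2(\eps\sigma)^{-3}=\eps^{9/5}$, we get
\begin{equation}\label{eq:A3}
\frac ih[\Op(a),\Op(b)]=\Op(\{a,b\})+\eps^{9/5}\Op(c)+O(\eps^N),
\end{equation}
with $c\in\cS$ supported in $\supp b$. In particular $[P,\Op(b)]$ is bounded, so $\Op(b)$ preserves the domain of $P$. By density, this justifies the differentiations in time made above.

Finally, if $a$, $b$ and all their derivatives are $\tO(1)$, then
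\begin{equation}\label{eq:A4}
\frac ih[\Op(a),\Op(b)]=\Op(\{a,b\})+\tO(h^2).
\end{equation}

\end{document}
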